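# Slow relaxation in the mass-imbalanced Fermi-Hubbard chain at every nonzero interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixtures of heavy and light fermions relax slowly without static disorder, but the evidence has come from small trapped systems and from numerics. Here, we prove lower bounds on the relaxation times of the one-dimensional mass-imbalanced Fermi-Hubbard model, for every interaction $U\neq0$ and sufficiently small hopping ratio $t_H/t_L$. At infinite temperature and uniformly in system size, both species are transported more slowly than free heavy particles, by at least a factor $(t_L/t_H)^{c/\ln\ln(t_L/t_H)}$. On chains up to a length of the same form, the entire many-body state evolves as if the heavy particles were immobile, almost up to the second-order time $\hbar t_L/t_H^2$. This holds even when the light particles start far from equilibrium. Both results follow from a hierarchy of level shifts in distant light orbitals, which detunes the hopping of the heavy species.

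## I. Introduction

Isolated quantum systems can fail to thermalize quickly even when their Hamiltonian is translation invariant. A long-standing proposal is a mixture in which heavy particles act as a random potential for light ones [1,2]. Rare mobile regions are expected to restore ergodicity eventually [3], so the central question is how long the localized regime lasts.

Darkwah Oppong *et al.* realized such a mixture with ytterbium atoms [4]. In trapped tubes of about 30 sites, they observed slow relaxation at $t_H/t_L\simeq0.1$ and $U/t_L\simeq-10$. They argued that the small heavy hopping alone does not account for it. Theory has not settled the timescales. Exact diagonalization of short rings shows relaxation stages beginning at $\hbar/t_H$ and $\hbar|U|/t_H^2$ [5], but finite-size effects are strong [4,6]. Other studies rely on numerical dynamics [7] or weak-coupling kinetic theory [8].

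The existing theorems do not decide the question. Suppression of transport to all orders has been proved for Bose-Hubbard-type models, where large occupation numbers make resonances rare [9], and for oscillator chains with quenched disorder [10]. The Fermi-Hubbard chain has neither feature. General comparison bounds [11] have errors that grow as perturbation strength times time, so here they stop at $\hbar/t_H$ at best.

In this work, we pass that timescale, with no assumption on level statistics. We show that the slowdown reported in Ref. [4] needs neither a trap, nor a small system, nor a threshold interaction strength. The only external input is a standard large-deviation theorem for the one-dimensional Anderson model. Complete proofs are given in the Supplemental Material.

## II. Model

We consider an open chain of $l$ sites without a trap,

$$
\mathcal H=-\sum_{x,\,\alpha\in\{L,H\}}t_\alpha\big(c^\dagger_{x\alpha}c_{(x+1)\alpha}+\text{H.c.}\big)+U\sum_x n_{xL}n_{xH}. \tag{1}
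$$

We set $\hbar=t_L=1$ and write

$$
\varepsilon=t_H/t_L,\qquad \lambda=\ln(1/\varepsilon),\qquad M=\lambda/\ln\lambda .
$$

The factor $e^{cM}$ grows faster than every power of $\lambda$, but more slowly than every power of $1/\varepsilon$.

Let $\mathcal H=\mathcal H_0+\varepsilon T$, where $T=\sum_yT_y$ and $T_y$ moves a heavy particle across the bond $(y,y+1)$. The Falicov-Kimball Hamiltonian $\mathcal H_0$ conserves the heavy configuration $\eta\in\{0,1\}^l$. After a sign change on alternate sites, the light particles are governed by

$$
(h\varphi)(x)=\varphi(x-1)+\varphi(x+1)+U\eta_x\varphi(x).
$$

We denote the eigenpairs of $h=h(\eta)$ by $(E_a,\varphi_a)$. The eigenstates of $\mathcal H_0$ are $|\eta,S\rangle$, with $S$ the set of occupied orbitals.

Write $d\Gamma(k)=\sum k_{xx'}c^\dagger_{xL}c_{x'L}$. We consider states

$$
\varrho=\sum_\eta \Pr(\eta)\,|\eta\rangle\langle\eta|\otimes\frac{e^{-d\Gamma(k_\eta)}}{\operatorname{Tr}e^{-d\Gamma(k_\eta)}},\qquad k_\eta=k_\eta^\dagger,\quad\|k_\eta\|\le K, \tag{2}
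$$

where the $\eta_x$ are independent with mean $\rho_H\in(0,1)$. The light gas may, for example, be thermal in any bounded potential, including one that imprints a density step. Constant $k_\eta$ proportional to the identity gives the stationary infinite-temperature state with fillings $\rho_H$ and $\rho_L\in(0,1)$.

Throughout, $U\ne0$, the fillings, $K$ and $\theta\in(0,1)$ are fixed, and $\varepsilon$ is below a threshold that depends on them. Constants $C,c>0$ may depend on these parameters, but never on $\varepsilon$, $l$ or time.

## III. Detuning by distant localized states

A heavy hop is resonant if it changes $\mathcal H_0$ by a small amount $\omega$. Fix a smooth even function $0\le\chi\le1$ that equals one near zero and vanishes outside $[-1,1]$. The resonant part $T_y^{\rm res}$ is obtained by multiplying the matrix elements of $T_y$ between eigenstates of $\mathcal H_0$ by $\chi(\omega/\delta)$.

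**Proposition.** *Let $\delta=\varepsilon^\theta$. There is $c>0$ such that, for $\lambda^2\le l\le e^{cM}$ and every state (2), some projector $\mathcal P$ commuting with $\mathcal H_0$ satisfies*

$$
\operatorname{Tr}\varrho(1-\mathcal P)\le e^{-cM},\qquad \|T_y^{\rm res}\mathcal P\|\le\varepsilon^3\quad\text{for all }y. \tag{3}
$$

The proof compares two numbers. The first counts the light rearrangements that a hop can excite with amplitude above a fixed power of $\varepsilon$. The determinant structure of the overlaps limits it to $e^{\sigma M}$, where $\sigma$ can be made arbitrarily small.

The second is the probability that a given rearrangement is resonant. Orbitals far from the hop keep their occupations $n_a$, but their energies shift by amounts $s_a$. They contribute $\sum_an_as_a$ to $\omega$. We show that of order $M$ of these shifts exceed $4\delta$ and have successive ratios at least three. At most one occupation pattern of these orbitals is then resonant, which has probability $e^{-c'M}$. Choosing $\sigma<c'$ makes resonances rare.

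Exponentially decaying level shifts are the known heuristic explanation for the decay of Loschmidt echoes in localized systems [12]. The new step is to establish sufficiently many distinct scales, with high probability, for a binary potential.

## IV. Inhibited transport at all system sizes

Let $\langle\cdot\rangle$ be the infinite-temperature state and $\|A\|_2=\langle A^\dagger A\rangle^{1/2}$. For a profile $f$, set $n_\alpha[f]=\sum_xf_xn_{x\alpha}$ and $\|\nabla f\|^2=\sum_x|f_{x+1}-f_x|^2$.

**Theorem 1.** *For all $l\ge\lambda^2$, all complex profiles $f$ and all times $\tau\ge0$,*

$$
\big\|n_\alpha[f](\tau)-n_\alpha[f]\big\|_2\le\big(R_\alpha+\varepsilon\tau\,e^{-cM}\big)\|\nabla f\|, \tag{4}
$$

*with $R_H=\varepsilon^{1/3}$ and $R_L=C\lambda^2$.*

Taking $f_x=e^{iqx}$ bounds the connected density correlator, whose decay was computed on short chains in Refs. [4,5]:

$$
1-\frac{\operatorname{Re}\mathcal C_{q\alpha}(\tau)}{\mathcal C_{q\alpha}(0)}\le\frac{q^2\,(R_\alpha+\varepsilon\tau e^{-cM})^2}{2\rho_\alpha(1-\rho_\alpha)} . \tag{5}
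$$

Heavy modulations of every wavelength therefore survive for $\tau\ll e^{cM}/(|q|t_H)$. So do light modulations with wavelength much larger than $\lambda^2$.

Taking $f_x=x$ bounds the Drude weight of the total current $j_\alpha$ of either species:

$$
\limsup_{\tau\to\infty}\,\limsup_{l\to\infty}\frac1{l\tau^2}\Big\|\int_0^\tau j_\alpha(s)\,ds\Big\|_2^2\le t_H^2\,e^{-2cM}. \tag{6}
$$

At $U=0$ the left side equals $2\rho_\alpha(1-\rho_\alpha)t_\alpha^2$. Any nonzero interaction thus makes both species parametrically slower than free heavy particles.

## V. Frozen dynamics at late times

On chains short enough to contain no resonance, the freezing lasts much longer. Let $\varrho(\tau)$ and $\varrho_0(\tau)$ be the evolutions of $\varrho$ under $\mathcal H$ and $\mathcal H_0$.

**Theorem 2.** *For every $\theta\in(0,1)$ there is $c>0$ such that, for $\lambda^2\le l\le e^{cM}$ and every state (2),*

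$$
\operatorname{Tr}\big|\varrho(\tau)-\varrho_0(\tau)\big|\le e^{-cM}\qquad\text{for }0\le\tau\le\varepsilon^{-2+\theta}. \tag{7}
$$

*At each such time, the heavy configuration equals the initial one with probability at least $1-e^{-cM}$. The mean net number of light particles transported across any bond is at most $C\ln l$ in modulus.*

Since Eq. (7) controls the whole state, there is no relaxation stage at $\hbar/t_H$ in this regime. The freezing is not caused by a resolved many-body spectrum. For $l\ge\lambda^2$, the mean level spacing is exponentially small in $l$ and lies below every power of $t_H$. The upper limit on $l$ only requires $t_H/t_L\le l^{-C\ln\ln l}$.

## VI. Discussion and outlook

We have obtained two bounds, valid for every nonzero interaction. First, in the thermodynamic limit, the lifetimes of the modulations in Eq. (5) exceed the free heavy-particle scale by a diverging factor. Second, on chains of nearly polynomial length in $t_L/t_H$, Falicov-Kimball localization survives up to $(t_L/t_H)^{2-\theta}$.

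These statements are asymptotic. We have not estimated the constants, and make no quantitative claim at the experimental ratio $t_H/t_L\simeq0.1$. Theorem 1 is restricted to infinite temperature, and its gain is smaller than a power of $t_L/t_H$. Neither theorem proves or excludes eventual thermalization.

Two extensions remain open. Finding of order $\lambda$ separated shifts, with failure probability $e^{-c\lambda}$, would give a power-law gain. Passing $\hbar t_L/t_H^2$ requires control of second-order processes in which a heavy particle returns and only light particles are rearranged. The detuning used here does not act on those processes.

---

# Supplemental Material

## S.I. Single-particle estimates

### A. Localization and level spacing

For an interval $I$ of $m$ sites, let $P_I(E)=\det(E-h_I)$ and $G_I(E)=(E-h_I)^{-1}$. All energies satisfy $|E|\le|U|+3$. We use the following theorem ([13]; Lemma 2.3 of [14]). The Lyapunov exponent obeys $\gamma(E)\ge\gamma_0>0$, and for each $\xi>0$, uniformly in $E$,

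$$
\Pr\big(\big|\ln|P_I(E)|-\gamma(E)m\big|>\xi m\big)\le Ce^{-cm}. \tag{S1}
$$

For $x\le x'$, Cramer's rule gives $G_I(x,x')=P_{I\cap(-\infty,x)}P_{I\cap(x',\infty)}/P_I$. Apply (S1) with $\xi/3$ to $I$ and to its initial and final segments. For segments of $j\le\xi m/(3C)$ sites, use the deterministic bound $e^{Cj}$ instead. This gives the first estimate below, and the second follows from the first with $\xi/2$. For each fixed $E$ and $\xi$, with probability at least $1-Ce^{-cm}$,

$$
|G_I(x,x';E)|\le e^{\xi m-\gamma_0|x-x'|}\ \ \text{for all }x,x',\qquad \operatorname{dist}(E,\operatorname{spec}h_I)\ge e^{-\xi m}. \tag{S2}
$$

Call $h$ *$m$-regular* if its real normalized eigenvectors have centers $x_a$ with

$$
|\varphi_a(x)|\le e^{\mu(2m-|x-x_a|)},\qquad |E_a-E_{a'}|\ge e^{-C_0m}\quad(a\ne a'). \tag{S3}
$$

**Lemma 1.** *There are $0<\mu\le\gamma_0/16$ and $C_0$ such that, for large $m$ with $\ln l\le m\le l$, $h$ is $m$-regular with probability at least $1-Cl^2e^{-cm}$.*

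This is a finite-volume form of known results, and the proof uses the methods of Refs. [14–16].

*Proof.* Take $\xi=\gamma_0/8$ in (S2) and apply Fubini's theorem and Markov's inequality. For small $\mu$, with probability at least $1-Ce^{-cm}$, the bound $|G_I(x,x')|\le e^{-2\mu m}$ for $|x-x'|\ge m/4$ holds outside a set of energies of measure below $e^{-4\mu m}$.

Call $I$ resonant at $E$ if $\operatorname{dist}(E,\operatorname{spec}h_I)<e^{-\mu m}$. If it is not resonant, compare $E$ with a nonexceptional energy within $e^{-4\mu m}$. The resolvent identity gives $|G_I(x,x';E)|\le3e^{-2\mu m}$ for $|x-x'|\ge m/4$.

By independence and (S2), the spectra of disjoint $m$-site intervals are more than $3e^{-\mu m}$ apart, except with probability $Ce^{-cm}$. Assume both properties for all intervals and pairs.

For each $x$, choose an $m$-site interval $I_x\ni x$ whose endpoints are either ends of the chain or at least $m/4$ from $x$. If $I_x$ is not resonant at $E_a$, then

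$$
|\varphi_a(x)|\le e^{-\mu m}\max_{|x'-x|\le m}|\varphi_a(x')|.
$$

Thus $I_{x_a}$ is resonant at a maximum $x_a$ of $|\varphi_a|$, and $I_x$ is not resonant for $|x-x_a|\ge2m$. Iteration proves the decay in (S3).

Now suppose $g=|E_a-E_{a'}|<e^{-\mu m}$. Then $I_{x_a}$ and $I_{x_{a'}}$ intersect. Subtract a multiple of $\varphi_a$ from $\varphi_{a'}$ to obtain $\psi$ with $\psi(x_a)=0$. The coefficient is at most $\sqrt l$, and $\|\psi\|\ge1$. The Wronskian of the two eigenvectors is at most $g$, so $|\psi(x_a+1)|\le g\sqrt l$. Since $\|(h-E_a)\psi\|=g$, the recursion gives $|\psi(x)|\le g\,e^{C(m+|x-x_a|)}$. Beyond a distance $C'm$ from $x_a$, the decay bound makes the norm of $\psi$ smaller than $1/2$. Hence $g\ge e^{-C_0m}$. ∎

Two consequences of regularity will be used. First, at most $C(r+m)$ centers lie within distance $r$ of a site. Indeed, each such orbital has half its weight within $r+Cm$, and $\sum_a|\varphi_a(x)|^2=1$. Second, let $\Pi$ project onto the sites to the right of $x$, and let $\Pi(s)=e^{ihs}\Pi e^{-ihs}$. Expanding in eigenvectors gives, for all $s$,

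$$
|\langle z|e^{-ihs}|z'\rangle|\le l\,e^{\mu(4m-|z-z'|)},\qquad\|(\Pi(s)-\Pi)|z\rangle\|\le l^2e^{\mu(4m-|z-x|)}. \tag{S4}
$$

### B. Orbitals before and after a hop

Suppose $\eta_y\ne\eta_{y+1}$. Let $\eta^y$ be the configuration with these entries exchanged, and let primes refer to $h'=h(\eta^y)$.

**Lemma 2.** *If $h$ and $h'$ are $m$-regular, their orbitals can be labeled, and their signs chosen, so that*

$$
\|\varphi_a'-\varphi_a\|+|E_a'-E_a|\le e^{Cm-\mu|x_a-y|}. \tag{S5}
$$

*Let $\vartheta_a$ be the minimum of the right side and one, and let $A_F=\prod_{a\in F}\vartheta_a^{1/2}$. Then*

$$
|\langle\eta^y,S\triangle F|T_y|\eta,S\rangle|\le A_F,\qquad\sum_FA_F^{\,p}\le e^{C(m+1/p)}\quad(0<p\le1). \tag{S6}
$$

*Proof.* The residual $r_a=\|(h'-E_a)\varphi_a\|$ is at most $Ce^{\mu(2m-|x_a-y|)}$. If $r_a<e^{-C_0m}/4$, exactly one eigenvalue of $h'$ lies within $r_a$ of $E_a$, and its eigenvector is within $4r_ae^{C_0m}$ of $\varphi_a$. This assignment is injective by (S3). Extend it to a bijection. For the remaining labels, (S5) is trivial once $C$ is large.

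Up to a sign, the matrix element is the minor of the orthogonal matrix $\langle\varphi'_{a'}|\varphi_a\rangle$ with rows $S'=S\triangle F$ and columns $S$. In this minor, a column $a\in S\setminus S'$ has norm at most $\vartheta_a$, and so does a row $a\in S'\setminus S$. The geometric mean of Hadamard's inequalities for rows and for columns gives $A_F$.

Finally, $\sum_FA_F^p\le\exp\sum_a\vartheta_a^{p/2}$, and the bound on the number of centers gives $\sum_a\vartheta_a^{p/2}\le C(m+1/p)$. ∎

### C. Hierarchy of level shifts

**Lemma 3.** *There is $c_1>0$, depending only on $U,\rho_H,\theta$, with the following property. Let $l\ge\lambda^2$ and $\max(\sqrt\lambda,\ln l)\le m\le M$, and fix a bond $y$. Outside an event of probability $e^{-c_1M}$, whenever $\eta_y\neq\eta_{y+1}$ and $h,h'$ are $m$-regular, at least $c_1M$ of the shifts $s_a=E_a'-E_a$ have moduli larger than $4\varepsilon^\theta$ with successive ratios at least three.*

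*Proof.* By reflection assume $y\le l/2$, and condition on the configuration up to $y+1$. Introduce blocks

$$
B_j=[z_j,z_{j+1}),\qquad z_j=y+(J+j)b,\qquad 1\le j\le J,
$$

where $b=\lceil B\ln\lambda\rceil$ and $J=\lfloor\zeta\lambda/b\rfloor$. Put $\Delta=e^{-\mu b/10}$. Choose the constant $B\geq1$ so large that $e^{-\mu b/4}\le\Delta\lambda^{-4}$, and that each single-block failure probability taken below from (S1), (S2) or Lemma 1 is at most $\lambda^{-5}$. The small number $\zeta$ is fixed at the end. The constants $C$ do not depend on it.

*Step 1: effect of the hop at a distance.* Let $x_*=\max(1,y-\lceil\lambda^2\rceil)$. The subscript $<z$ denotes restriction to $[x_*,z)$. Define

$$
g_z=\frac{P_{<z-1}}{P_{<z}}=G_{<z}(z-1,z-1),\qquad D_j=g'_{z_j}-g_{z_j},\qquad v_j=-\ln|D_j|,
$$

with $g_{x_*}=0$. The determinant recursion shows that $q_z=P'_{<z-1}P_{<z}-P_{<z-1}P'_{<z}$ satisfies

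$$
q_{z+1}-q_z=U(\eta'_z-\eta_z)P_{<z}P'_{<z}.
$$

Only $z=y,y+1$ contribute. With $u=E-g_y$ and $u_\pm=(U\pm\sqrt{U^2+4})/2$, we obtain

$$
D_j=\pm\,\frac{U\,P_{<y}^2\,(u-u_+)(u-u_-)}{P_{<z_j}P'_{<z_j}}. \tag{S7}
$$

Let $h^\pm$ be the operator on $[x_*,y]$ with the potential at $y$ replaced by $u_\pm$. Its characteristic polynomial is $P_{<y}(u-u_\pm)$, and its Green function at $y$ is $1/(u-u_\pm)$.

Call $E$ *clear at $j$* if it is at least $\Delta$ from the spectra of $h_{<y}$, $h^\pm$, $h_{<z_j}$ and $h'_{<z_j}$. These contain at most $10\lambda^2$ points, including all zeros and poles of $D_j$. For clear $E$ we have $|u-u_\pm|\ge\Delta$ and $|g_y|\le1/\Delta$. The recursion bounds $|P_{<z_j}/P_{<y}|$ and $|P'_{<z_j}/P_{<y}|$ by $e^{CJb}$. Therefore

$$
e^{-CJb}\le|D_j(E)|\le2/\Delta . \tag{S8}
$$

Cover the corresponding range of $v_j$ by at most $C_1J$ adjacent half-open *cells* of width $d=\gamma_0b/2$.

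Cramer's rule, and expansion of the determinant across the bond entering $B_j$, give

$$
\frac{P_{<z_j}}{P_{<z_{j+1}}}=G_{<z_{j+1}}(z_j,z_{j+1}-1)=\frac{1+G_{<z_{j+1}}(z_j-1,z_j)}{P_{B_j}} .
$$

The same holds with primes. For $E$ clear at $j$ and $j+1$, Eq. (S7) then yields

$$
v_{j+1}-v_j\ge\begin{cases}2\ln(\Delta|P_{B_j}|/2)\ge d&\text{if }|P_{B_j}(E)|\ge e^{d},\\ 2\ln\Delta\ge-d&\text{in all cases.}\end{cases} \tag{S9}
$$

*Step 2: independent test energies.* Apply Lemma 1 to the block $B_j$ with scale $\lfloor b/20\rfloor$. Some eigenvector has modulus at least $b^{-1/2}$ at the midpoint. If the block is regular, (S3) bounds this eigenvector by $e^{-\mu b/4}$ at both ends.

Let $e_j$ be the lowest eigenvalue of $h_{B_j}$ whose eigenvector $\psi_j$ obeys this end bound. If none exists, let $e_j$ be the lowest eigenvalue. The $e_j$ are independent with a common law $\nu$. The function $v_j$ and the set of energies clear at $j$ depend only on sites to the left of $B_j$, so they are independent of $e_j$.

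Call $j$ *active* if $\psi_j$ exists, $e_j$ is clear at $j$, and

$$
\nu\{E:|P_{B_j}(E)|<e^d\}\le\lambda^{-2}.
$$

Given the sites to the left, these conditions fail with probabilities at most $\lambda^{-5}$, $10\lambda^{-3}$ and $\lambda^{-3}$. The second bound uses (S2), and the third uses (S1) with Markov's inequality. For any fixed $\sigma\in(0,1/4)$, more than $\sigma J$ indices are therefore inactive with probability at most $2^J\lambda^{-2\sigma J}\le e^{-J}$. Let $\Omega$ be the complementary event.

*Step 3: many cells are occupied.* Fix a union $O$ of at most $\sigma J$ cells, and put $\pi_j=\nu\{E:v_j(E)\in O\}$.

On $\Omega$, all energies outside a set of $\nu$-measure $2J\lambda^{-2}\le\sigma$ are clear at every $j$ and satisfy $|P_{B_j}(E)|\ge e^d$ at every active $j$. For such an energy, (S9) bounds the increments of $v_j/d$ from below by those of a $\pm1$ walk with at most $\sigma J$ downward steps. The first visits of this walk to the levels $0,1,2,\dots$ give at least $(1-2\sigma)J$ indices. At these indices the $v_j(E)$ lie in distinct cells. Hence $v_j(E)\in O$ for at most $3\sigma J$ indices. Integrating over $E$,

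$$
\sum_j\pi_j\le4\sigma J\quad\text{on }\Omega .
$$

The indicator $Y_j$ of $v_j(e_j)\in O$ has conditional mean $\pi_j$. Thus $\prod_j\sigma^{-Y_j}e^{-\pi_j/\sigma}$ has expectation at most one, and

$$
\Pr\Big(\Omega,\ \sum_jY_j\ge J/2\Big)\le\sigma^{J/2}e^{4J}.
$$

There are at most $2^{C_1J}$ choices of $O$. Fix $\sigma$ so small that the union bound is at most $e^{-J}$. Then, outside an event of probability $2e^{-J}$, the values $v_j(e_j)$ with active $j$ occupy more than $\sigma J$ cells.

*Step 4: from cells to shifts.* Let $h,h'$ be $m$-regular and $j$ active. Since $\|(h-e_j)\psi_j\|\le2e^{-\mu b/4}$, three quarters of the weight of $\psi_j$ lie on orbitals with $|E_a-e_j|\le4e^{-\mu b/4}$. Orbitals centered more than $Cm$ from $B_j$ carry at most one quarter. There are only $O(m)=o(\lambda)$ others. Hence some eigenpair $(E,\varphi)$ in this energy window has weight at least $1/\lambda$ on $B_j$.

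Its center is at least $\zeta\lambda/2$ from $y$. By (S5), its partner $(E',\varphi')$ differs from it by at most $\varepsilon^{\mu\zeta/4}$, which is smaller than any fixed power of $e^{-b}$. Thus $E$ and $E'$ are within $\Delta\lambda^{-3}$ of $e_j$, and $\varphi'$ is also centered within $Cm$ of $B_j$.

Write $z=z_j$ and $s=E'-E$. Both eigenvectors are at most $e^{-\mu\lambda^2/2}$ at $x_*-1$. Solving the eigenvalue equations on $[x_*,z)$ gives

$$
\varphi(z-1)=g_z(E)\varphi(z)+O(e^{-c\lambda^2}),\qquad\varphi'(z-1)=g'_z(E')\varphi'(z)+O(e^{-c\lambda^2}).
$$

The weight on $B_j$ and the recursion force $|\varphi(z-1)|+|\varphi(z)|\ge e^{-Cb}$. Since $|g_z(E)|\le2/\Delta$, it follows that $\varphi(z)\varphi'(z)\ge e^{-Cb}$.

Summation by parts gives

$$
s\sum_{x\ge z}\varphi(x)\varphi'(x)=\varphi(z)\varphi'(z-1)-\varphi'(z)\varphi(z-1).
$$

Moreover, $g'_z(E')-g'_z(E)=-s\beta$, with $\beta=\langle z-1|G'_{<z}(E')G'_{<z}(E)|z-1\rangle$. No pole lies between $E$ and $E'$, so $0<\beta\le4\Delta^{-2}$. Combining these identities,

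$$
s\Big[\sum_{x\ge z}\varphi(x)\varphi'(x)+\beta\varphi(z)\varphi'(z)\Big]=\varphi(z)\varphi'(z)D_j(E)+O(e^{-c\lambda^2}).
$$

The bracket lies between $1/(2\lambda)$ and $5\Delta^{-2}$. The function $D_j$ has $O(\lambda^2)$ zeros and poles, all at least $\Delta$ from $e_j$, so $D_j(E)/D_j(e_j)=1+O(1/\lambda)$. By (S8) the error term is negligible, and

$$
\big|\ln|s|+v_j(e_j)\big|\le Cb .
$$

Keep one index from every $C_2$-th occupied cell, where $C_2$ is a constant integer with $(C_2-1)d\ge2Cb+\ln3$. This leaves at least $\sigma J/C_2$ shifts with successive ratios at least three. By (S8) they all exceed $\varepsilon^{C\zeta}$ in modulus, which is larger than $4\varepsilon^\theta$ for small $\zeta$. Since $J\sim\zeta M/B$, the lemma follows. ∎

## S.II. Many-body estimates

### A. Proof of the Proposition

Take $m=\lceil\sigma_1M\rceil$, with $\sigma_1$ small and $l\le e^m$. Each $\eta^y$ has the same law as $\eta$. Outside an event of probability $Cl^3e^{-cm}+le^{-c_1M}$, the operators $h(\eta)$ and all $h(\eta^y)$ are $m$-regular, and Lemma 3 applies at every bond that allows a hop. Fix such an $\eta$ and such a bond.

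Call $F$ *relevant* if $A_F\ge\varepsilon^8$. By (S6) with $p=\lambda^{-1/2}$, there are at most $e^{C(m+\sqrt\lambda)}\le e^{C'm}$ relevant sets. Subsets of relevant sets are relevant, so $2^{|F|}\le e^{C'm}$. For small $\sigma_1$, at least $c_1M/2$ of the orbitals from Lemma 3 therefore lie outside $F$.

The transition $S\to S\triangle F$ has detuning

$$
\omega=\sum_{a\notin F}n_as_a+\sum_{a\in F}\big[(1-n_a)E_a'-n_aE_a\big].
$$

Condition on all occupations except those of the selected orbitals outside $F$. Distinct subset sums of their shifts differ by more than $2\delta$. At most one pattern gives $|\omega|\le\delta$.

In the state (2), $S$ has probability proportional to the principal minor $\det(e^{-k_\eta})_{SS}$. Given all other occupations, the odds for $n_a=1$ are a Schur complement of a principal submatrix of $e^{-k_\eta}$. They lie in $[e^{-K},e^K]$. The resonant pattern thus has probability at most $(1+e^{-K})^{-c_1M/2}$.

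Let $\mathcal P$ project onto the states $|\eta,S\rangle$ with $\eta$ as above and with $|\omega|>\delta$ for every allowed hop and every relevant $F$. Then

$$
\operatorname{Tr}\varrho(1-\mathcal P)\le Cl^3e^{-cm}+le^{-c_1M}+le^{C'm}(1+e^{-K})^{-c_1M/2}.
$$

Choosing first $\sigma_1$ and then the constant in the Proposition small proves the first part of (3).

Only irrelevant $F$ contribute to $T_y^{\rm res}\mathcal P$. By (S6) with $p=1/2$, its absolute row and column sums are at most $\varepsilon^4\sum_FA_F^{1/2}\le\varepsilon^4e^{Cm}\le\varepsilon^3$. The Schur test proves the second part. ∎

### B. Proof of Theorem 2

We use a smooth spectral filter, as in Ref. [17]. Define $X_y$ by multiplying the matrix elements of $T_y$ by $[\chi(\omega/\delta)-1]/\omega$. The function $[\chi(\omega)-1]/\omega$ and its first two derivatives are square integrable. It is therefore the Fourier transform of a function $w$ with $\int(1+|s|)|w(s)|\,ds<\infty$. Consequently,

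$$
X_y=\frac1\delta\int w(s)\,e^{i\mathcal H_0s/\delta}T_ye^{-i\mathcal H_0s/\delta}ds,\qquad[\mathcal H_0,X_y]=T_y^{\rm res}-T_y, \tag{S10}
$$

and $\|X_y\|\le C/\delta$. In the same way, $\|T_y^{\rm res}\|\le C$.

Apply the Proposition with $\delta=\varepsilon^{\theta/2}$, and let $X=\sum_yX_y$. Then

$$
\mathcal H(1+\varepsilon X)-(1+\varepsilon X)\mathcal H_0=\varepsilon\sum_yT_y^{\rm res}+\varepsilon^2TX .
$$

Put $\mathcal D=e^{-i\mathcal H\tau}-e^{-i\mathcal H_0\tau}$. Since $\mathcal P$ commutes with $\mathcal H_0$ and $l=\varepsilon^{-o(1)}$, Duhamel's formula gives

$$
\|\mathcal D\mathcal P\|\le\frac{C\varepsilon l}{\delta}+\tau\Big(l\varepsilon^4+\frac{C\varepsilon^2l^2}{\delta}\Big)\le\varepsilon^{\theta/3}.
$$

In Hilbert-Schmidt norm, $\|\mathcal D\sqrt\varrho\|_{\rm HS}\le\varepsilon^{\theta/3}+2e^{-cM/2}$. Twice this norm bounds the left side of (7). Its square bounds the probability that $\eta$ has changed, because $\varrho$ and $\mathcal H_0$ are block diagonal in $\eta$. Decreasing $c$ proves both claims.

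Under $\mathcal H_0$, the mean light transport at fixed $\eta$ is bounded by

$$
\operatorname{Tr}|\Pi(\tau)-\Pi|\le\sum_z\|(\Pi(\tau)-\Pi)|z\rangle\|.
$$

Each term is at most one. Lemma 1 with $m=\lceil C\ln l\rceil$ and (S4) bound the sum by $C'\ln l$, outside an event of probability $1/l$. Replacing $\varrho_0(\tau)$ by $\varrho(\tau)$ adds at most $le^{-cM}\le1$. ∎

### C. Proof of Theorem 1

Following the strategy of Ref. [9], we write each current as a time derivative plus a small remainder. Fix $\alpha$ and a bond $x$, and let $N_x=\sum_{z>x}n_{z\alpha}$. Let $W$ consist of the sites within $\lambda^2$ of $x$. Split

$$
\mathcal H_0=\mathcal H_W+\mathcal H_{\rm out}+\mathcal H_\partial,
$$

where $\mathcal H_\partial=d\Gamma(k_\partial)$ is the light hopping across the ends of $W$. In this subsection $h$, $\Pi$, $X_y$ and $T_y^{\rm res}$ refer to the chain $W$, and $\delta=\varepsilon^{1/2}$.

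All operators below commute with the infinite-temperature density matrix. Hence $\|AB\|_2$ is bounded by both $\|A\|\|B\|_2$ and $\|A\|_2\|B\|$. The Proposition applies to $W$ and gives

$$
\|T_y^{\rm res}\|_2\le\varepsilon^3+Ce^{-cM/2}. \tag{S11}
$$

For $\alpha=H$, set $Q=N_x$. For $\alpha=L$, set

$$
Q=N_x+d\Gamma(\bar\Pi-\Pi),\qquad\bar\Pi=\sum_a\langle\varphi_a|\Pi|\varphi_a\rangle\,|\varphi_a\rangle\langle\varphi_a|,
$$

where $\bar\Pi$ depends on $\eta$. Call a bond $y$ near if $|y-x|\le\lambda^2/2$, and far otherwise. With $X=\sum_{\rm near}X_y$, define

$$
\Phi_x=Q-N_x+\varepsilon[X,Q],\qquad\Xi_x=[\mathcal H,N_x+\Phi_x].
$$

Equation (S10) and the Jacobi identity give

$$
\begin{aligned}
\Xi_x={}&\varepsilon\sum_{\rm near}[T_y^{\rm res},Q]+\varepsilon^2[T,[X,Q]]\\
&+[\mathcal H_0,Q]+\varepsilon[X,[\mathcal H_0,Q]]+\varepsilon\sum_{\rm far}[T_y,Q]+\varepsilon[[\mathcal H_\partial,X],Q].
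\end{aligned}\tag{S12}
$$

A commutator with $Q$ costs at most a factor $C\lambda^2$, since only sites in or next to $W$ contribute.

We claim that the second line is smaller than every power of $\varepsilon$ in $\|\cdot\|_2$. Take $m=\lceil\lambda^{3/2}\rceil$. By Lemma 1, $h$ and its images under one hop are all $m$-regular, outside an event of probability smaller than every power of $\varepsilon$. The operator norms involved are polynomial in $1/\varepsilon$, so it suffices to treat regular configurations. By (S4), propagation over a distance $\lambda^2/3$ is then bounded by $e^{-c\lambda^2}$. We also use $\|d\Gamma(k)\|\le\operatorname{Tr}|k|$.

1. The commutator $[\mathcal H_0,Q]$ vanishes for $\alpha=H$. For $\alpha=L$ it equals $d\Gamma([k_\partial,\bar\Pi-\Pi])$. Since $\bar\Pi$ is the time average of $\Pi(s)$, (S4) bounds it by $e^{-c\lambda^2}$.

2. For far $y$, the commutator $[T_y,Q]$ vanishes if $\alpha=H$ or if the bond misses $W$. Otherwise it is bounded by $|W|\,\|\bar\Pi'-\bar\Pi\|$. Both spectra have spacing at least $e^{-C_0m}$, so $\bar\Pi$ and $\bar\Pi'$ are obtained from $\Pi$ by the same filter $\chi(e^{C_0m}\omega)$. With $V=h'-h$, Duhamel's formula and (S4) give $\|\Pi'(s)-\Pi(s)\|\le|s|\sup_r\|[V,\Pi(r)]\|\le|s|e^{-c\lambda^2}$. Thus $\|\bar\Pi'-\bar\Pi\|\le Ce^{C_0m-c\lambda^2}$.

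3. For near $y$, the evolved hop in (S10) acts on the light particles as $\pm$ the second quantization of $u_s=e^{ih's}e^{-ihs}$. Its commutator with $\mathcal H_\partial$ has norm at most $\operatorname{Tr}|k_\partial-u_sk_\partial u_s^\dagger|$. At a site $z\in W$ touched by $k_\partial$, we have $\|(u_s-1)|z\rangle\|\le|s|\sup_r\|Ve^{-ihr}|z\rangle\|\le|s|e^{-c\lambda^2}$. Thus $[\mathcal H_\partial,X_y]$ is bounded by $C\delta^{-2}e^{-c\lambda^2}$.

This proves the claim. The first line of (S12) and Eq. (S11) now yield

$$
\|\Xi_x\|_2\le C\varepsilon\lambda^4e^{-cM/2}+C\varepsilon^{3/2}\lambda^6\le\varepsilon e^{-c'M}.
$$

Also $\varepsilon\|[X,Q]\|\le C\varepsilon^{1/2}\lambda^4$. Since $\bar\Pi-\Pi$ is traceless,

$$
\|d\Gamma(\bar\Pi-\Pi)\|_2^2=\rho_L(1-\rho_L)\,\mathbb E\operatorname{Tr}(\bar\Pi-\Pi)^2\le C\lambda^2 .
$$

Hence $\|\Phi_x\|_2$ is at most $C\varepsilon^{1/2}\lambda^4$ for $\alpha=H$, and at most $C\lambda$ for $\alpha=L$.

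Subtract from $\Phi_x$ its mean, which does not increase its norm. The mean of $\Xi_x$ vanishes by stationarity. Summation by parts and particle conservation give

$$
n_\alpha[f](\tau)-n_\alpha[f]=\sum_x(f_{x+1}-f_x)\Big[\Phi_x-\Phi_x(\tau)+i\int_0^\tau\Xi_x(s)\,ds\Big].
$$

The operators $\Phi_x$ and $\Xi_x$ are even and supported within $\lambda^2+1$ of $x$. In the product state, they are therefore orthogonal to their counterparts at distance greater than $2\lambda^2+2$. Cauchy-Schwarz and stationarity bound the norm of the last display by

$$
C\lambda\,\|\nabla f\|\,\Big(2\max_x\|\Phi_x\|_2+\tau\max_x\|\Xi_x\|_2\Big).
$$

After decreasing $c$, this is Eq. (4). ∎
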